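# Diffusion and Persistent Currents in the Caldeira–Leggett Model with a Periodic Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long time behaviour of the Caldeira–Leggett master equation for an arbitrary smooth periodic potential and a constant force, in any dimension. For the Lindblad form, at every temperature and friction, all initial states approach in trace norm a single periodic stationary operator multiplied by a drifting and spreading Gaussian. The optimal rate is $t^{-1/2}$. For both the Lindblad and the non-Lindblad form, the stationary operator is thermal up to $O(\hbar^2)$ when there is no force. For generic potentials, however, it carries a current. We use this current to construct a confining potential that has a Gibbs state but for which the Lindblad equation has no stationary state.

## 1 Introduction

The Caldeira–Leggett model [1] describes a particle coupled linearly to a bath of oscillators. At high temperature it leads to a Markovian master equation, which is often supplemented by a small term that puts it in Lindblad form [2]. Ramazanoglu [3] solved both forms for the free particle and the harmonic oscillator. He found exact thermalization in the first case and approximate thermalization in the second.

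The long time theorems for this equation that we know of concern quadratic potentials [3, 4], subquadratic perturbations of an oscillator [5], and small perturbations of an oscillator, for which an exponential rate is known [6]. Periodic potentials have been treated numerically [7]. Diffusion has been proved for other Lindblad equations, for example on a lattice [8, 9].

Here we extend the free particle result of [3] to all smooth periodic potentials, with no smallness assumption. We also strengthen convergence of matrix elements to asymptotics in trace norm. We then show that thermalization fails in general, even within the usual conditions of validity of the equation.

We set up the equation in Sec. 2 and its propagator in Sec. 3. The long time asymptotics is derived in Sec. 4 (Theorem 1). The classical limit and the non-Lindblad form follow in Sec. 5 (Theorem 2). We compute the stationary current in Sec. 6 (Theorem 3) and construct the confining counterexample in Sec. 7 (Theorem 4). Three longer calculations are in the appendices.

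## 2 Master Equation and the Stationary States

We set the mass and $k_B$ equal to 1. Let $\Lambda\subset\mathbb R^d$ be a lattice with reciprocal lattice $\Lambda^*$, and let $V(q)=\sum_{l\in\Lambda^*}V_le^{il\cdot q}$ be real and smooth. With $H=\frac12p^2+V(q)-F\cdot q$ and $\gamma,T>0$, the master equation is

$$\dot\rho=\mathcal L\rho=-\frac i\hbar[H,\rho]-\sum_{j=1}^d\Big(\frac{i\gamma}{\hbar}[q_j,\{p_j,\rho\}]+\frac{D_p}{\hbar^2}[q_j,[q_j,\rho]]+\frac{D_q}{\hbar^2}[p_j,[p_j,\rho]]\Big).\tag{1}$$

Here $D_p=2\gamma T$. The Lindblad form has $D_q=\gamma\hbar^2/8T$ and the non-Lindblad form has $D_q=0$. We mean the Lindblad form unless we say otherwise.

The Lindblad operators are $L_j=(\sqrt{2D_p}\,q_j+i\sqrt{2D_q}\,p_j)/\hbar$. The adjoint generator satisfies Lindblad's identity [10]

$$\mathcal L^*(A^*A)-(\mathcal L^*A)^*A-A^*\mathcal L^*A=\sum_j[L_j,A]^*[L_j,A].\tag{2}$$

For $V=0$, equation (1) generates a Gaussian, completely positive, trace preserving semigroup. A bounded $V$ can be added by the Dyson series or the Trotter formula, which gives a completely positive, trace preserving semigroup $P_t$. We write $\rho_t=P_t\rho_0$.

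We call a state *regular* if all moments of $q^2+p^2$ are finite. We call an operator *Schwartz* if its kernel is a Schwartz function. Both classes are dense in trace norm.

The stationary object we seek is a bounded operator $\sigma$ that commutes with lattice translations and has mean density 1. For $V=F=0$ it is a multiple of $e^{-p^2/2T}$. In general there is no formula for it, and we rely on the following fact, proved in Appendix A.

**Lemma 1.** *Let $V$ be bounded and Lipschitz, not necessarily periodic. For any unit vectors $\phi,\psi$ there are $t,\epsilon>0$ such that*
$$\langle\phi|P_t(|\psi\rangle\langle\psi|)|\phi\rangle\ge\epsilon .$$
*They depend on $V$ only through a bound on its Lipschitz constant.*

Irreducibility was proved in [5] under the strict form of the Lindblad condition. Equation (1) has $4D_pD_q=\hbar^2\gamma^2$, which is the borderline case not covered there.

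## 3 The Green's Function

As in [3], we work with the characteristic function

$$\chi(k,x)=\operatorname{tr}\big(\rho\,e^{i(k\cdot q+x\cdot p)}\big)=\int dy\;e^{ik\cdot y}\,\langle y+\tfrac{\hbar x}2|\rho|y-\tfrac{\hbar x}2\rangle .$$

The Baker–Campbell–Hausdorff formula turns (1) into

$$\partial_t\chi=(k-2\gamma x)\cdot\nabla_x\chi-(D_p|x|^2+D_q|k|^2-iF\cdot x)\chi+\mathcal V\chi,\tag{3}$$

where

$$\mathcal V\chi(k,x)=\sum_lV_l\,s_l(x)\,\chi(k+l,x),\qquad s_l(x)=\frac2\hbar\sin\frac{\hbar\,l\cdot x}2 .$$

At $\hbar=0$ this is the classical Kramers equation. For $V=0$ the propagator is that of [3], with the force added:

$$G_t\chi(k,x)=e^{-Q_t(k,x)}\chi(k,x_t),\qquad x_t=e^{-2\gamma t}x+\frac{1-e^{-2\gamma t}}{2\gamma}k,\tag{4}$$

$$Q_t=\int_0^t\big(D_p|x_{t'}|^2+D_q|k|^2-iF\cdot x_{t'}\big)dt' .$$

The full propagator is

$$S_t=\sum_{j\ge0}\int_{t_0+\dots+t_j=t}G_{t_0}(\mathcal VG_{t_1})\cdots(\mathcal VG_{t_j})\,dt_1\cdots dt_j .\tag{5}$$

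The potential changes $k$ only by vectors of $\Lambda^*$, so the equation splits into fibres. Such decompositions, combined with perturbation theory for the leading eigenvalue, are a standard route to diffusion [8]. For $\kappa$ in the closed Brillouin zone $\mathcal B$, put

$$\chi^\kappa(n,x)=\chi\big(n+\kappa,\;x+\kappa/2\gamma\big),\qquad n\in\Lambda^* .$$

Then $(S_t\chi)^\kappa=S^\kappa_t\chi^\kappa$. Because of the shift in $x$, the parameter $\kappa$ enters $S_t^\kappa$ only through the multipliers $e^{-Q_t}$ and $s_l$.

With $z=(k,x)$ and $\langle z\rangle=(1+|z|^2)^{1/2}$, define
$$\|\chi\|_{r,\nu}=\max_{|\alpha|\le r}\sup_z\langle z\rangle^\nu|\partial^\alpha\chi(z)| .$$
Let $E_{r,\nu}$ be the corresponding space of functions on $\Lambda^*\times\mathbb R^d$, with derivatives in $x$ only, and let $E_r=E_{r,0}$. Appendix B proves the following.

**Lemma 2.** *These statements hold for both choices of $D_q$, uniformly for bounded $\hbar\ge0$ and bounded $\kappa$, and for all integers $r\ge0$, $\nu$, $\nu'$.*

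*(a) $S_t$ and $S_t^\kappa$ are bounded in $\|\cdot\|_{r,\nu}$ for $t\le2$. For $1\le t\le2$ they are bounded from $\|\cdot\|_{r,\nu}$ to $\|\cdot\|_{r,\nu'}$. The map $S_t^\kappa$ is smooth in $\kappa$, and its derivatives obey the same bounds.*

*(b) As maps $E_r\to E_{r,\nu}$, the operator $S_1^\kappa$ and its $\kappa$-derivatives differ from their values at $\hbar=0$ by $O(\hbar^2)$.*

*(c) For large $r$, the spectrum of $S_1^\kappa$ on $E_r$ in $|\zeta|>1/2$ consists of isolated eigenvalues of finite multiplicity. The eigenvalues and generalized eigenfunctions do not depend on $r$, and the latter are Schwartz functions.*

A regular state has a characteristic function with bounded derivatives of all orders. By (a), it is Schwartz for $t\ge1$.

## 4 Time Evolution in a Periodic Potential

### 4.1 The stationary state

Take a Schwartz state and split $\chi_t^0$ by the spectral projection of $S_1^0$ for $|\zeta|\ge1$. One part decays exponentially. The other is an orbit of a matrix semigroup, and it is bounded because $|\chi_t|\le1$. The time averages of $\chi^0_t$ therefore converge to a stationary Schwartz function $f_*$ with $f_*(0,0)=1$.

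Choose a Schwartz operator $\rho_*$, not necessarily positive, whose zero fibre is $f_*$. Put $\omega(B)=\operatorname{tr}(\rho_*B)$. We use $\omega$ on two classes of operators.

The first is the von Neumann algebra $\mathcal M$ generated by $e^{i(n\cdot q+x\cdot p)}$, $n\in\Lambda^*$, $x\in\mathbb R^d$. Its commutant consists of the $\Lambda^*$-periodic functions of $p/\hbar$. Hence $\mathcal M$ is the algebra of all bounded operators that commute with the lattice translations $\tau_R$, and $P_t^*$ preserves it.

On $\mathcal M$, the trace against an operator depends only on that operator's zero fibre, so $\omega$ is invariant under $P_t^*$. On the span of the generators, $\omega$ is a limit of states. By Kaplansky's density theorem it is a normal state on $\mathcal M$.

Let $e\in\mathcal M$ be the support of $\omega$. Invariance gives $e\,P_t^*(1-e)\,e=0$. If $e\neq1$, this contradicts Lemma 1 with $\psi\in\operatorname{Ran}e$ and $\phi\in\ker e$. Thus $\omega$ is faithful.

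The second class, $\mathcal A_\kappa$, consists of operators whose Weyl symbols satisfy, for some $r$ and all $\alpha$,
$$|\partial^\alpha a|\le C_\alpha\langle p\rangle^r,\qquad a(q+R,p)=e^{i\kappa\cdot R}a(q,p)\quad(R\in\Lambda).$$
By the Weyl calculus [11], these operators preserve Schwartz space, and $A^*B\in\mathcal A_0$ for $A,B\in\mathcal A_\kappa$. We have

$$\omega(\mathcal L^*B)=0\quad(B\in\mathcal A_0),\qquad\omega(B^*B)>0\quad(0\ne B\in\mathcal A_\kappa).\tag{6}$$

The first relation holds because the zero fibre of $\mathcal L\rho_*$ vanishes. For the second, take smooth compactly supported cutoffs $0\le\varphi_M\uparrow1$. The operator $\varphi_M(p)B$ is bounded by the Calderón–Vaillancourt theorem, so $B^*\varphi_M^2B\in\mathcal M$. The numbers $\omega(B^*\varphi_M^2B)$ are positive for large $M$ and increase to $\omega(B^*B)$.

Now define

$$\langle y+\tfrac{\hbar x}2|\sigma|y-\tfrac{\hbar x}2\rangle=\sum_{n\in\Lambda^*}f_*(n,x)e^{-in\cdot y}.\tag{7}$$

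This operator is bounded, periodic and stationary, and has mean density 1. By Poisson summation, $\langle\psi|\sigma|\psi\rangle$ is the cell volume times $\omega(\sum_R\tau_R|\psi\rangle\langle\psi|\tau_R^*)$ for $\psi\in C_c^\infty$. Hence $\sigma\ge0$.

### 4.2 The spectrum

We combine (2) with faithfulness, in the manner of Frigerio [12]. On each finite dimensional spectral subspace, $S^\kappa_t$ is a matrix semigroup. Every eigenvalue with $|\zeta|>1/2$ is therefore of the form $e^\lambda$, with a functional $\ell$ such that $\ell S_t^\kappa=e^{\lambda t}\ell$.

Since $\ell=e^{-\lambda}\ell S_1^\kappa$, Lemma 2(a) extends $\ell$ to every $E_{r,-\nu}$. Apply $\ell$ to the $\kappa$-fibre of the plane wave $e^{i(k\cdot q+x\cdot p)}$, with $q,p$ regarded as numbers. The result is the symbol of an operator $A\in\mathcal A_\kappa$ such that $\ell(\chi^\kappa)=\operatorname{tr}(\rho A)$ for all Schwartz $\rho$. Thus $A\ne0$ and $\mathcal L^*A=\lambda A$. Equations (2) and (6) give

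$$-2\operatorname{Re}\lambda\;\omega(A^*A)=\sum_j\omega\big([L_j,A]^*[L_j,A]\big).\tag{8}$$

It follows that $\operatorname{Re}\lambda\le0$. If equality holds, then $[L_j,A]=0$, and the same argument applies to $A^*$. So $A$ commutes with $q$ and $p$, and is a scalar. This forces $\kappa=0$ and $\lambda=0$. A Jordan block would give, by the same construction, some $A\in\mathcal A_0$ with $\mathcal L^*A=1$, contradicting (6).

Thus $S_1^\kappa$ has spectral radius less than 1 for $\kappa\neq0$. At $\kappa=0$, its only spectrum in $|\zeta|\ge1$ is the simple eigenvalue 1. In particular $f_*$ is unique.

Perturbation theory of this eigenvalue, Cauchy's formula for powers of $S_1^\kappa$, and compactness of $\mathcal B$ now give $\kappa_0,\delta>0$ such that

$$S_t^\kappa=\begin{cases}e^{t\lambda(\kappa)}\Pi^\kappa+O(e^{-\delta t}),&|\kappa|\le\kappa_0,\\O(e^{-\delta t}),&\text{elsewhere in }\mathcal B.\end{cases}\tag{9}$$

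Here $\lambda$ and the rank one projection $\Pi^\kappa$ are smooth, and $\Pi^0f=f(0,0)f_*$. By Lemma 2(a), the estimates hold for $t\geq1$ as maps $E_r\to E_{r,\nu}$, with any fixed number of $\kappa$-derivatives. Taking adjoints shows that $\lambda(-\kappa)=\overline{\lambda(\kappa)}$, so

$$\lambda(\kappa)=iv\cdot\kappa-\tfrac12\kappa\cdot D\kappa+O(|\kappa|^3)\tag{10}$$

with $v$ and $D$ real.

To show that $D>0$, choose the eigenoperators $A_\kappa$ smoothly with $A_0=1$. Replacing $A_\kappa$ by $\frac12(A_\kappa+A_{-\kappa}^*)$, we may assume $A_{-\kappa}=A_\kappa^*$. For real $\xi\neq0$, let $Y=-i\,\xi\cdot\nabla_\kappa A_\kappa|_{\kappa=0}$. Then $Y$ is Hermitian, $Y-\xi\cdot q\in\mathcal A_0$, and $\mathcal L^*Y=\xi\cdot v$. The second order terms of (8) read
$$\xi\cdot D\xi=\sum_j\omega\big([L_j,Y]^*[L_j,Y]\big).$$
If this vanished, $Y$ would commute with every $L_j$ and $L_j^*$, and would be a scalar. That is impossible, since $Y-\xi\cdot q$ is periodic. Hence $D$ is positive definite. We shrink $\kappa_0$ so that $\operatorname{Re}\lambda\le-c|\kappa|^2$.

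Finally, apply $\omega$ to $\mathcal L^*Y=\xi\cdot v$, and use $\mathcal L^*q=p$ and $\mathcal L^*p=F-\nabla V-2\gamma p$. This gives

$$v=\omega(p)=\frac{F-\omega(\nabla V)}{2\gamma}.\tag{11}$$

### 4.3 The long time limit

Let $g_t$ be the normal density with mean $vt$ and covariance $Dt$, and set $\rho_t^{\rm as}=\sqrt{g_t(q)}\,\sigma\sqrt{g_t(q)}$. By (7), its characteristic function is

$$\chi^{\rm as}_t(k,x)=e^{-\hbar^2x\cdot D^{-1}x/8t}\sum_n e^{it(k-n)\cdot v-\frac t2(k-n)\cdot D(k-n)}f_*(n,x).\tag{12}$$

The trace norm of an operator is bounded by $C\sum_{|\alpha|\le2d+1}\|\partial^\alpha W\|_{L^1}$, where $W$ is its Wigner function [11, Ch. 9]. Apply the Cauchy–Schwarz inequality with weight $\langle(q-vt)/\sqrt t\rangle^d\langle p\rangle^d$, and then Plancherel's theorem. For $t\ge1$ we obtain

$$\|\rho\|_1\le Ct^{d/4}\sum_{|\alpha|,|\beta|\le d}\big\|\langle z\rangle^{2d+1}(t^{-1/2}\partial_k)^\alpha\partial_x^\beta\big(e^{-itk\cdot v}\chi\big)\big\|_{L^2}.\tag{13}$$

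Let $\rho_0$ be regular. For $|\kappa|\le\kappa_0$, equation (9) gives $\chi_t^\kappa=e^{t\lambda(\kappa)}h^\kappa+O(e^{-\delta t})$, where $h^\kappa$ is smooth in $\kappa$ and $h^0=f_*$.

Put $\kappa=\xi/\sqrt t$. By (10), $e^{-it\kappa\cdot v}e^{t\lambda(\kappa)}h^\kappa$ differs from $e^{-\xi\cdot D\xi/2}f_*$ by $O(t^{-1/2}e^{-c|\xi|^2})$ in $E_{r,\nu}$, together with its $\xi$-derivatives. The same holds for (12), because on the cell $n+\mathcal B$ all terms but the $n$-th are exponentially small. For the remaining $\kappa$, both functions are exponentially small. Therefore

$$\big\|(t^{-1/2}\partial_\kappa)^\alpha\big[e^{-it\kappa\cdot v}(\chi_t-\chi_t^{\rm as})^\kappa\big]\big\|_{r,\nu}\le C\big(t^{-1/2}e^{-ct|\kappa|^2}+e^{-ct}\big).$$

Take $r\ge2d$ and $\nu\ge3d+2$, and insert this bound in (13) cell by cell. The $\kappa$-integral contributes $t^{-d/4}$, so $\|\rho_t-\rho_t^{\rm as}\|_1\le Ct^{-1/2}$. Density of regular states and contractivity of $P_t$ give convergence for all states.

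Differentiating $e^{-it\kappa\cdot v}\chi_t(\kappa,0)$ at $\kappa=0$ gives the position moments of a regular state. In particular,

$$\langle|q-vt|^{2j}\rangle_t\le C_j(1+t)^j.\tag{14}$$

We have proved the following.

**Theorem 1.** *For every dimension, smooth periodic $V$, force $F$ and $\gamma,T,\hbar>0$, there are a positive periodic stationary operator $\sigma$, a vector $v$ and a positive definite matrix $D$ such that every initial state satisfies*

$$\Big\|\rho_t-\sqrt{g_t(q)}\,\sigma\sqrt{g_t(q)}\Big\|_1\longrightarrow0 .$$

*For regular states this distance is $O(t^{-1/2})$. For such states the mean position is $vt+O(1)$, its covariance is $Dt+O(1)$, and $\chi_t^0\to f_*$ exponentially.*

Three observations follow.

1. The rate is optimal. Translating a regular initial state by $R\in\Lambda\setminus\{0\}$ multiplies $\chi_t$ by $e^{ik\cdot R}$. Evaluating at $k=R/\sqrt t$, $x=0$ shows that the two solutions stay at distance at least $ct^{-1/2}$ for large $t$.
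2. For regular states, $\langle p_1|\rho_t|p_2\rangle$ converges exponentially to a state independent limit if $(p_2-p_1)/\hbar\in\Lambda^*$, and to zero otherwise. At a small offset $\kappa$ from $\Lambda^*$, the slowest decay rate is $\frac12\kappa\cdot D\kappa+O(|\kappa|^4)$.
3. For $V=F=0$ we have $f_*=\delta_{n0}e^{-T|x|^2/2}$ and $D=T/\gamma+2D_q$. This recovers the Maxwellian limit and the decay rates of [3].

## 5 The Classical Limit and the Non-Lindblad Master Equation

Let $F=0$, and first take $\hbar=0$. Diffusion is well known in this case [13], but we need (9) in our spaces.

The argument of Sec. 4.2 applies with pointwise products of symbols. Now $\omega$ is integration over one cell and all momenta against the normalized density $W_{\rm MB}\propto e^{-(p^2/2+V)/T}$. The right side of (8) becomes $2D_p\,\omega(|\nabla_pa|^2)$. If it vanishes, then $a=a(q)$ and $p\cdot\nabla a=\lambda a$, so $a$ is constant. Likewise, $Y=Y(q)$ and $p\cdot\nabla Y=\xi\cdot v$ would force $Y$ to be constant. Thus (9) and (10) hold with $v=0$ and a positive definite $D_{\rm cl}$.

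By Lemma 2(b), they persist for small $\hbar$ and either choice of $D_q$. The quantities $\lambda(\kappa)$ and $\Pi^\kappa$, and their derivatives, change by $O(\hbar^2)$. Trace conservation keeps $\lambda(0)=0$. For regular states, Sec. 4.3 used only (9) and (10), so we obtain the following.

**Theorem 2.** *Fix $V,\gamma,T$ and let $F=0$. For sufficiently small $\hbar$, the conclusions of Theorem 1 for regular states hold for both forms of (1), except that we do not assert $\sigma\ge0$ for the non-Lindblad form. The rate $\delta$ is independent of $\hbar$, and*

$$\|W_\sigma-W_{\rm MB}\|_{L^1(\mathrm{cell}\times\mathbb R^d)}+|v|+|D-D_{\rm cl}|\le C\hbar^2,$$

*where $W_\sigma$ is the Wigner function of $\sigma$, normalized on one cell.*

This is the high temperature regime of [3]: $\hbar\gamma/T$ and $\hbar\omega_S/T$ are small, where $\omega_S$ is a typical frequency of the potential. The ratio of barrier height to temperature is arbitrary.

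## 6 The Current in the Stationary State

Without a force, thermal equilibrium requires $v=0$. Spurious equilibrium currents are known for an approximate quantum Smoluchowski equation [14], and violation of detailed balance by the Lindblad form is discussed in [15]. We now show that (1) has such a current.

Take $d=1$, $F=0$ and a potential of mean zero, and write $f_*=e^{-Tx^2/2}h$. The stationary equation is

$$\mathcal K_nh(n,\cdot)=\sum_lV_l\,s_l\,h(n+l,\cdot),\qquad\mathcal K_n=D_qn^2+nTx+(2\gamma x-n)\partial_x .$$

For $n\ne0$, integration along characteristics gives the unique solution operator

$$\mathcal K_n^{-1}g(x)=\int_0^\infty\exp\Big(-\frac{n^2T_e}{2\gamma}t+\frac{nT}{2\gamma}(x_t-x)\Big)g(x_t)\,dt,\qquad T_e=T+2\gamma D_q ,\tag{15}$$

where $x_t$ is given by (4) with $k=n$.

The series (5) is entire in the amplitude of $V$, so $f_*$ has a convergent expansion about $V=0$. This also holds for the non-Lindblad form, which is classical at $V=0$ and therefore satisfies (9) for small $V$. Start from $h=\delta_{n0}$ and use (11), which reads $v=-\frac i{2\gamma}\sum_aaV_ah(a,0)$. The first order term vanishes. The second order term cancels under $(a,x)\to(-a,-x)$. The third order term is

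$$v_3=-\frac i{2\gamma}\sum_{a+b+c=0}J(a,b,c)V_aV_bV_c,\qquad J=a\,\big(\mathcal K_a^{-1}s_b\,\mathcal K_{-c}^{-1}s_c\big)(0).\tag{16}$$

The function $J$ is real and odd. For $V=\epsilon(\cos Nq+\sin2Nq)$ we therefore get $v=\epsilon^3w(N)+O(\epsilon^4)$, where

$$8\gamma\,w(N)=J(N,N,-2N)+J(N,-2N,N)+J(-2N,N,N).\tag{17}$$

Appendix C evaluates the two limits of $w$. For both forms of the equation,

$$w(N)=\frac{N^5}{64\gamma^3T_e^2}\Big(\hbar^2-\frac{6D_qT_e}\gamma\Big)+O(N^7)\qquad(N\to0).\tag{18}$$

For the Lindblad form, with $u=\hbar\gamma/4T$,

$$\lim_{N\to\infty}N^3w(N)=\frac{3(3-5u^2)}{2\gamma\hbar^4(1+u^2)^2(9+u^2)}.\tag{19}$$

At the exceptional value $u^2=3/5$, Appendix C shows that $\epsilon(\cos Nq+\cos2Nq+\sin3Nq)$ has $v_3\neq0$ for large $N$.

In higher dimensions, let the potential depend only on the coordinate along one vector of $\Lambda^*$. The other coordinates then decouple. So for all parameters and every lattice, some potential $V^\circ$ has $v\neq0$.

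The eigenvalue 1 is simple and isolated for every real $V$, and $r$ in Lemma 2(c) can be chosen locally uniformly in $V$. Hence $v$ is continuous in $V$, and real analytic along every line of potentials. On the line joining any given $V$ to $V^\circ$, its zeros are isolated. This proves the following.

**Theorem 3.** *Let $F=0$. For every lattice and all $\gamma,T,\hbar>0$, the Lindblad equation has $v\neq0$ for an open dense set of potentials in $C^\infty(\mathbb R^d/\Lambda)$. For the two-harmonic potential above, $v=\epsilon^3w(N)+O(\epsilon^4)$, with $w$ obeying (18) and (19).*

Formula (18) has two further consequences.

1. The Lindblad coefficient of $\epsilon^3N^5$ equals the non-Lindblad one, $\hbar^2/64\gamma^3T^2$, times $(1-12u^2)/[4(1+4u^2)^2]$. At high temperature the two coefficients differ by a factor of four. The agreement of the two forms found in [3] does not extend to this observable.
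2. The coefficient vanishes for $D_q=\gamma\hbar^2/6T_e$. To leading order this is the position diffusion that Diósi [16] obtained by expanding the bath correlations one order further, which is an independent check on the calculation.

## 7 A Confining Potential without a Stationary State

Let $d=1$. By Theorem 3 and reflection, choose $V$ with $v>0$ at $F=0$. The drift is continuous in $F$, so $v>0$ also for some $F=-f<0$. In the potential $U_+=V(q)+fq$, the particle therefore climbs uphill forever.

Let $U$ be smooth and even, with $U=U_+$ for $q\ge1$. Since $U\ge f|q|-C$, the operator $e^{-(p^2/2+U)/T}$ is trace class.

We first define the evolution in $U$. Put $U_M=M\vartheta(U/M)$, where $\vartheta$ is smooth, equal to the identity on $(-\infty,1]$, and constant on $[2,\infty)$. Then $U_M$ is a constant plus a function in $C_c^\infty$. The bounds on $S_t$ in Lemma 2(a) hold with a Fourier integral in place of the sum over $l$, so the evolution $P_t^M$ in $U_M$ preserves Schwartz operators.

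The functions $U_M'$ and $U_M''$ are bounded uniformly in $M\ge1$. With $\mathcal N=1+q^2+p^2$, identity (2) then gives $\frac d{dt}\langle\mathcal N^2\rangle\le C\langle\mathcal N^2\rangle$, uniformly in $M$. Also $|U_M-U|\le C(1+q^2)/M$. Use Duhamel's formula and the bound $\|[B,\rho]\|_1\le2(\operatorname{tr}B^2\rho)^{1/2}$ for Hermitian $B$ and states $\rho$. They show that $P_t^M$ converges strongly, locally uniformly in $t$. The limit $P_t^U$ is the completely positive, trace preserving solution of (1) in the potential $U$. Lemma 1 passes to this limit.

Next, translate a fixed Schwartz state by a large $R\in\Lambda$. Call it $\rho$, and let $\rho_t^+$ be its evolution in $U_+$. The difference $U-U_+$ is supported in $q<1$ and bounded by $C\langle q\rangle$. Hence
$$(U-U_+)^2\le C\,\frac{|q-R-vt|^{12}}{(R+vt)^{10}} .$$
By (14), $\operatorname{tr}\big((U-U_+)^2\rho_t^+\big)\le C(R+vt)^{-4}$. Duhamel's formula now gives

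$$\sup_{t\ge0}\|P_t^U\rho-\rho_t^+\|_1\le C\int_0^\infty\frac{dt}{(R+vt)^2}\le\frac{C'}R .\tag{20}$$

For large $R$, this state escapes to infinity with probability close to 1.

Suppose that a stationary density matrix $\rho_\infty$ existed. Lemma 1, with $\psi$ an eigenvector of positive eigenvalue, shows that $\rho_\infty$ has no kernel. States satisfying $\rho\le C\rho_\infty$ for some $C$ are then dense, and the evolution preserves this inequality. So the position distributions along every orbit would be tight, contradicting (20).

Finally, let $\bar\rho$ be a weak-* limit point of the time averages of any orbit. Lower semicontinuity of $\rho\mapsto\operatorname{tr}(\rho B)$ for $B\ge0$ gives $P_t^U\bar\rho\le\bar\rho$. Trace preservation forces equality, so $\bar\rho=0$.

**Theorem 4.** *For all $\gamma,T,\hbar>0$ there is a smooth even potential $U\geq f|q|-C$ on $\mathbb R$, with $f>0$ and all derivatives of positive order bounded, for which the Lindblad equation has no stationary state. The Gibbs state exists, but for every initial state the time averaged occupation of every energy level tends to zero.*

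When $\hbar\gamma\ll T$, formula (18) lets us take $\epsilon$, $N$ and $f$ arbitrarily small. Then $\sup|U''|$ can also be made arbitrarily small. The example therefore meets both conditions $\hbar\gamma\ll T$ and $\hbar\omega_S\ll T$ under which the equation is used in [3].

## 8 Conclusions

In every smooth periodic potential, the Lindblad Caldeira–Leggett equation forgets its initial state and diffuses. The state it approaches is thermal up to $O(\hbar^2)$, but generically carries a current. Over long distances this small error can overcome confinement. The current is a property of the master equation, and we make no such claim for the microscopic model.

The constants in Theorem 1 are not explicit. For the non-Lindblad form, our results require small $\hbar$ or a small potential.

## Appendix A: Irreducibility

Choose units with $\hbar=1$, and write $L=\alpha q+i\beta p$, where $\alpha\beta=\gamma$. For $V=0$ the generator is $\mathcal L_0\rho=Z\rho+\rho Z^*+\sum_jL_j\rho L_j^*$, with

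$$Z=-\tfrac{\beta^2+i}2p^2-\tfrac{\alpha^2}2q^2-\tfrac{i\gamma}2(q\cdot p+p\cdot q)+iF\cdot q+\tfrac{d\gamma}2 .$$

We use a control argument, analogous to the support theorem for diffusions [17]. For a smooth function $u(t)\in\mathbb C^d$, consider
$$\dot\psi=\big(Z+u\cdot L-\tfrac12|u|^2\big)\psi .$$
This quadratic equation preserves Gaussian wave functions. Finite sums of Gaussian solutions satisfy

$$(\mathcal L_0-\partial_t)|\psi\rangle\langle\psi|=\sum_j(L_j-\bar u_j)|\psi\rangle\langle\psi|(L_j-\bar u_j)^*\ge0 .$$

By Duhamel's formula and density, its propagator $K(t,t')$ is a contraction, and

$$e^{(t-t')\mathcal L_0}\rho\ge K(t,t')\,\rho\,K(t,t')^*\qquad(\rho\ge0).\tag{21}$$

Let $M_t=e^{\eta(t)\cdot q}e^{-iy(t)\cdot p}$, with $y$ real and $\eta$ complex. Up to a scalar,

$$M_tZM_t^{-1}+\dot M_tM_t^{-1}=Z+(\dot\eta+\alpha^2y+\gamma\eta)\cdot q+i\big(\gamma y-\dot y-(\beta^2+i)\eta\big)\cdot p .$$

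The linear term has the form $u\cdot L$ exactly when $\theta(\dot\eta+2\gamma\eta)+i\eta+\dot y=0$, where $\theta=\beta/\alpha$. Writing $\eta=\xi+i\zeta$, this condition becomes

$$\xi=-\theta(\dot\zeta+2\gamma\zeta),\qquad\dot y=\zeta-\theta(\dot\xi+2\gamma\xi).$$

Fix $t_1>0$. Take $y(0)=0$, and let $\zeta$ vanish near $0$ and equal $\zeta_1e^{2\gamma(t_1-t)}$ near $t_1$. Then $\xi$ vanishes at both ends, and
$$y(t_1)=(1+4\gamma^2\theta^2)\int_0^{t_1}\zeta\,dt+2\gamma\theta^2\zeta_1 .$$
Both $\zeta_1$ and $\int\zeta$ are at our disposal. So $M_0=1$, and $M_{t_1}$ can be any prescribed Weyl unitary $\mathsf W$, up to a phase.

For this control,
$$K(t,t')M_{t'}=C(t,t')\,M_t\,e^{(t-t')Z}$$
on Gaussians, with nonzero scalars $C(t,t')$ that multiply under composition. Gaussians span a core for $M_{t'}$, and $M_t$ is closed. The identity therefore holds on the whole domain of $M_{t'}$. We also have $e^{-ihV(q)}M_t=M_te^{-ihV(q+y(t))}$.

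Put $h=t_1/m$ and $y_j=y(jh)$. With time ordered products, and up to a phase,

$$\prod_{j=1}^m e^{-ihV}K(jh,jh-h)=C(t_1,0)\,\mathsf W\,X,\qquad X=\prod_{j=1}^m e^{-ih[V(q+y_j)-V(y_j)]}e^{hZ}.$$

The bracket is bounded by $\operatorname{Lip}(V)|q|$, however large $y_j$ is. For $\psi$ in the span of Gaussians and $t_1\le1$, telescoping gives
$$\|X\psi-e^{t_1Z}\psi\|\le C_\psi\operatorname{Lip}(V)\,t_1 .$$
Since $X$ is a contraction, $X\psi\to\psi$ as $t_1\to0$ for every $\psi$, uniformly in $m$ and in the control.

Choose $\mathsf W$ with $|\langle\phi|\mathsf W|\psi\rangle|=2a>0$. Then choose $t_1$ so small that $\|X\psi-\psi\|\le a$. Inserting (21) in the Trotter formula gives
$$\langle\phi|P_{t_1}(|\psi\rangle\langle\psi|)|\phi\rangle\ge|C(t_1,0)|^2a^2 .$$
The control does not involve $V$, so Lemma 1 follows.

## Appendix B: Bounds on the Dyson Series

For $0<t\le2$, write $x_t=e^{-2\gamma t}(x+\vartheta k)$ with $\vartheta=(e^{2\gamma t}-1)/2\gamma$, which is comparable to $t$. Integrating $|x_t|^2$ gives
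$$\operatorname{Re}Q_t\ge c\,(t|x|^2+t^3|k|^2).$$
The real part of $Q_t$ is a nonnegative quadratic form and its imaginary part is linear, both with bounded coefficients. Consequently

$$|\partial^\alpha e^{-Q_t}|\le Ce^{-\operatorname{Re}Q_t/2},\qquad|\partial^\alpha s_l|\le C\langle l\rangle^{|\alpha|+1}\langle x\rangle .$$

The coefficients $V_l$ decay rapidly, and $\langle(k,x_t)\rangle$ is comparable to $\langle z\rangle$. In the norm $\|\cdot\|_{r,\nu}$ we therefore have $\|G_t\|\le C$ and $\|\mathcal VG_t\|\le Ct^{-1/2}$. Raising the weight from $\nu$ to $\nu'>\nu$ costs a further factor $Ct^{-3(\nu'-\nu)/2}$.

The $j$-th term of (5) is thus at most $C^{j+1}/\Gamma(1+j/2)$. If $t\ge1$, one of its times is at least $1/(j+1)$. That factor can raise the weight at a cost polynomial in $j$. Derivatives in $\kappa$ fall only on multipliers and obey the same bounds. This proves (a).

Setting $\hbar=0$ in one multiplier changes it, and its derivatives, by at most $C\hbar^2\langle l\rangle^2\langle z\rangle^3$ times the bound above. Telescope each term of (5), and recover the three lost powers of $\langle z\rangle$ from the longest factor. This proves (b).

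For (c), take $|\alpha|=r$ and differentiate (5). The terms in which every derivative falls on $f$ sum to $e^{-2\gamma r}S_1^\kappa\partial_x^\alpha f$. The rest is bounded by $C_r\|f\|_{r-1,0}$. The norm of $S_1^\kappa$ on $E_0$ does not depend on $r$, so for large $r$,

$$\|S_1^\kappa f\|_{r,0}\le\tfrac12\|f\|_{r,0}+C_r\|f\|_{r-1,0}.$$

By (a) and the Arzelà–Ascoli theorem, $S_1^\kappa:E_r\to E_{r-1}$ is compact. Hennion's theorem [18] states that an operator $S$ which is compact into a weaker norm $|\cdot|$, and satisfies $\|S^jf\|\le\theta^j\|f\|+C_j|f|$ for all $j$, has essential spectral radius at most $\theta$. It applies here with $\theta=1/2$.

Let $r'>r$. Let $\Pi$ and $\Pi'$ be the finite rank spectral projections on $E_r$ and $E_{r'}$ for the exterior of a circle of radius greater than $1/2$ that avoids both spectra. They agree on $E_{r'}$. By (a), $S_1^\kappa E_r$ lies in the closure of $E_{r'}$ in $E_r$. Hence $\operatorname{Ran}\Pi=\Pi S_1^\kappa E_r=\operatorname{Ran}\Pi'$. The generalized eigenfunctions are therefore smooth, and by (a) they are Schwartz.

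## Appendix C: The Third Order Current

**Long waves.** Let $a,b,c$ be fixed nonzero multiples of $N\to0$. Replace $x$ by $x/2\gamma$, and put
$$\mu=\frac{D_q}{2\gamma},\qquad\tau=\frac T{4\gamma^2},\qquad\theta=\mu+\tau=\frac{T_e}{4\gamma^2},\qquad\eta=\frac{\hbar^2}{96\gamma^2}.$$
Then $\mathcal K_n/2\gamma=\mu n^2+\tau nx+(x-n)\partial_x$ and $2\gamma s_l=lx-\eta l^3x^3+\cdots$.

Consider $(\mathcal K_n/2\gamma)h=g$, where $g(0)=0$ and $g$ is an entire function of $Nx$, bounded on discs uniformly in $N$. In (15) we have $|g(x_t)|\le C(e^{-2\gamma t}+N^2)$, so $h$ is also entire in $Nx$ and uniformly bounded on discs. Its Taylor coefficients therefore satisfy $h_j=O(N^j)$. They obey

$$(j+\mu n^2)h_j+\tau nh_{j-1}-(j+1)nh_{j+1}=g_j .$$

The equations for $j=0,1,2,3$ give

$$h_1=\mu nh_0,\qquad(2+\theta n^2)h_2=g_2+ng_3-\mu\tau n^2h_0+O(N^6),$$

$$\theta\,E(n)\,nh_0=g_1+n\big(1-\tfrac12\theta n^2\big)g_2+n^2g_3+O(N^7),$$

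where $E(n)=1+\mu n^2-\frac12\mu\tau n^4$. Apply these relations first with $n=-c$ and then with $n=a$. The result is

$$J=-\frac b{T_e^2}\,\frac{1-\eta c^4}{E(a)E(c)}\Big[1-\mu ac\big(1-\tfrac12\theta a^2\big)-\tfrac12\mu\tau a^2c^2-\eta a^2b^2\Big]+O(N^7).$$

Expanding gives $J=-bT_e^{-2}[1-\mu(a^2+ac+c^2)+\mathsf P]+O(N^7)$, where $\mathsf P$ is quartic. When $a+b+c=0$, the expression $a^2+ac+c^2$ is symmetric, so the first two terms cancel in (17). For the three triples in (17), in order, $\mathsf P/N^4$ equals

$$10\mu^2+\tfrac{11}2\mu\tau-17\eta,\qquad\tfrac{11}2\mu^2+\mu\tau-5\eta,\qquad7\mu^2+\tfrac52\mu\tau-5\eta .$$

Weighting these by $b/N=1,-2,1$ gives $8\gamma w=N^5(12\eta-6\mu\theta)/T_e^2+O(N^7)$, which is (18).

**Short waves.** Take $\hbar=1$, so that $u=2D_q$. Write $J$ as a double time integral of the propagators (4). For wave numbers $N(a,b,c)$, rescale both times by $N^{-2}$. The bound $Q_t\ge D_qn^2t$ justifies dominated convergence, and

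$$N^3J\to4a\int_0^\infty\!\!\int_0^\infty e^{-D_q(a^2t+c^2t')}\sin\frac{abt}2\,\sin\frac{c(at-ct')}2\,dt\,dt'$$

$$=-\frac8{c^2(1+u^2)}\left[\frac{u^2-1}{a(u^2+1)}-\frac{au^2-(b-c)}{a^2u^2+(b-c)^2}\right].$$

The three arrangements of $(1,1,-2)$ sum to $12(3-5u^2)/[(1+u^2)^2(9+u^2)]$. Restoring $\hbar$ gives (19).

At $u^2=3/5$, the six permutations of $(1,2,-3)$ sum to
$$5\Big(\frac5{576}+\frac{15}{128}-\frac5{1656}+\frac{75}{184}-\frac5{96}-\frac{25}{48}\Big)=-\frac{625}{2944}\neq0 .$$
For the three-harmonic potential of Sec. 6, $V_N^2V_{-2N}$ is real and drops out of (16), while $V_NV_{2N}V_{-3N}=i\epsilon^3/8$. Hence $v_3\ne0$ for large $N$.
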